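\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand\bC{{\mathbb C}}
\newcommand\bG{{\mathbb G}}
\newcommand\bR{{\mathbb R}}
\newcommand\cG{{\mathcal G}}
\newcommand\cO{{\mathcal O}}
\newcommand\cS{{\mathcal S}}
\newcommand\cX{{\mathcal X}}
\newcommand\fa{{\mathfrak a}}
\newcommand\fh{{\mathfrak h}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Qut}{Qut}
\DeclareMathOperator{\Tr}{Tr}

\title{Generic quantum rigidity from two fixed matrices}
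\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Chirvasitu, So{\l}tan and Wasilewski proved that a generic $(d+1)$-dimensional operator system in $M_n$ has trivial quantum automorphism group whenever $n\ge 3$ and $2\le d\le n^2-3$. We give a short, elementary proof. The quantum automorphism group, in either of its two versions, fixes the degree matrix and the orthogonal projection of that matrix onto the operator system. We show that these two matrices generically generate $M_n$. This is an open condition, and we verify it on systems spanned by diagonal and antisymmetric matrices. The argument needs no induction, no exceptional cases and no computer calculation, and it does not rely on the corresponding theorem for classical automorphisms.
\end{abstract}

\noindent{\em Key words: degree matrix; Grassmannian; Zariski topology; compact quantum group; operator system; quantum automorphism group; quantum graph}

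\medskip

\noindent MSC 2020: 46L67; 20G42; 47L25; 15A30; 05C25

\tableofcontents

\section*{Introduction}

Operator systems in a matrix algebra serve as non-commutative graphs, both in zero-error communication \cite{DSW} and in the theory of quantum relations \cite{Wea}. They can also be described by quantum adjacency matrices \cite{MRV,Daws}. Almost all finite graphs have no symmetries \cite{ER}, and not even quantum ones \cite{LMR}. The analogous statements for operator systems are due to Chirvasitu and Wasilewski \cite{CW} for classical symmetries, and to Chirvasitu, So{\l}tan and Wasilewski \cite{CSW} for quantum symmetries. This note gives a simpler proof of the latter result.

We first fix the terminology. The algebra $M_n$ carries the inner product $\langle x\mid y\rangle=\Tr(x^*y)$ and the normalized trace $\tau=\Tr/n$. We write $\fh$ for the real Euclidean space of traceless Hermitian matrices, of dimension $n^2-1$.

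\begin{definition}\label{def:system}
An \emph{operator $d$-system} is a $(d+1)$-dimensional self-adjoint subspace $\cS\le M_n$ containing $1$. Equivalently, $\cS=\bC 1\oplus\bC V$ for a unique point $V$ of the Grassmannian $\bG(d,\fh)$ of real $d$-dimensional subspaces of $\fh$. For an orthonormal basis $X_1,\dots,X_d$ of $V$ and $x\in M_n$, put
\[
P_Vx:=\sum_p \Tr(X_px)X_p,\qquad
\Phi_Vx:=\sum_p X_pxX_p,
\]
\[
D_V:=\Phi_V1=\sum_pX_p^2,\qquad
E_V:=P_VD_V.
\]
None of these depends on the basis, and $P_V$ is the orthogonal projection onto $\bC V$. The \emph{quantum graph} $\cG$ attached to $\cS$ has \emph{adjacency matrix} $A=\id+n\Phi_V$ and \emph{degree matrix} $A1=1+nD_V$.
\end{definition}

The factor $n$ reflects the use of $\tau$-orthonormal bases in \cite[Definition 0.3]{CSW}. A property holds \emph{generically} if it holds on a non-empty open subset of $\bG(d,\fh)$ in the real Zariski topology, whose closed sets are cut out by polynomials in the entries of $P_V$. Such a subset is dense and has full measure.\footnote{One can instead write $\cS=\bC1+\cX$ and let $\cX$ range over all $d$-dimensional self-adjoint subspaces of $M_n$. Taking traceless parts is a regular surjection from the Zariski-open set $\{\cX:1\notin\cX\}$ onto $\bG(d,\fh)$, so a generic property is generic in that parametrization too.}

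\begin{definition}\label{def:qut}
Let $\Qut(M_n,\tau)$ be Wang's quantum automorphism group \cite{Wang}. Each of its quantum subgroups is given by a Hopf $*$-algebra $\cO$ with a coaction $\alpha\colon M_n\to M_n\otimes\cO$. The coaction is a unital $*$-homomorphism, it satisfies $(\Tr\otimes\id)\alpha(x)=\Tr(x)1$, and its matrix coefficients generate $\cO$. Call a linear map $T\colon M_n\to M_n$ \emph{equivariant} if $\alpha T=(T\otimes\id)\alpha$. Following \cite[Definitions 0.4 and 0.5]{CSW}:
\begin{itemize}
\item $\Qut(\cS\le M_n)$ is the largest quantum subgroup with $\alpha(\cS)\subseteq\cS\otimes\cO$;
\item $\Qut(\cG)$ is the largest quantum subgroup for which $A$ is equivariant.
\end{itemize}
\end{definition}

The result to be proved is \cite[Theorem 0.8]{CSW}, together with its counterpart for $\Qut(\cG)$, which is obtained there through \cite[Corollary 1.9]{CSW}.

\begin{theorem}\label{th:main}
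Let $n\ge3$ and $2\le d\le n^2-3$. For a generic operator $d$-system $\cS\le M_n$, both $\Qut(\cS\le M_n)$ and $\Qut(\cG)$ are trivial.
\end{theorem}

Both quantum groups fix $D_V$ and $E_V$ (Proposition~\ref{pr:fixed}). Theorem~\ref{th:main} therefore follows from a statement of linear algebra.

\begin{theorem}\label{th:generate}
Let $n\ge3$ and $2\le d\le n^2-3$. The subspaces $V$ for which $D_V$ and $E_V$ generate $M_n$ as a unital algebra form a non-empty Zariski-open subset of $\bG(d,\fh)$.
\end{theorem}

The proof in \cite{CSW} uses the generic simplicity of the spectrum of the degree matrix \cite{CW}, an openness theorem for quantum isotropy groups \cite[Theorem A]{Chi}, and an induction on $n$. It then treats $(n,d)=(3,3),(3,4),(4,7)$ separately; the case $(3,4)$ involves polynomial identities and the classical theorem of \cite{CW}. None of this is needed below. Several ideas, however, do come from those papers.
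\begin{itemize}
\item The plan of generating $M_n$ by two fixed matrices is proposed in \cite[Section 3]{CSW}. It is carried out there for the pair $A1$, $A^21$ and $n\le8$, by computer. We make no claim about that pair.
\item The invariance of the degree matrix is \cite[Proposition 1.1]{CSW}, and passing to orthogonal complements is the device of \cite[Lemma 3.11]{CW} and \cite[Lemma 2.4]{CSW}. We prove the versions we need.
\item Test systems built from diagonal and zero-diagonal matrices appear in \cite[Lemma 3.14]{CW} and \cite[Section 2]{CSW}.
\end{itemize}
The new ingredients are the second fixed matrix $E_V$ and the choice of \emph{purely imaginary} zero-diagonal matrices. Such matrices have real squares, so they contribute to $D_V$ while remaining orthogonal to it. As a result $E_V$ is diagonal, although $D_V$ can have all of its entries non-zero.

\section{Matrices fixed by both quantum automorphism groups}\label{se:fixed}

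Let $(Y_a)$ be an orthonormal basis of $M_n$ consisting of Hermitian matrices. The tensor $\sum_aY_a\otimes Y_a^*$ is the same for all orthonormal bases of $M_n$. Comparing with the matrix units $e_{jl}$ gives
\begin{equation}\label{eq:trace}
\sum_aY_axY_a=\sum_{j,l}e_{jl}xe_{lj}=\Tr(x)1 .
\end{equation}
For a linear map $T\colon M_n\to M_n$ set
\[
\widehat Tx:=\sum_aT(Y_a)\,x\,Y_a ,
\]
which is likewise independent of the basis. This is a form of the standard passage between the projection and the adjacency matrix of a quantum graph (see \cite[Section 7]{MRV} and \cite[Section 1]{CW}). Indeed,
\begin{equation}\label{eq:swap}
\widehat{P_V}=\Phi_V\qquad\text{and}\qquad\widehat{\Phi_V}=P_V .
\end{equation}
For the first equality, take a basis $(Y_a)$ extending $(X_p)$. For the second, \eqref{eq:trace} gives
\[
\sum_{p,a}X_pY_a(X_px)Y_a=\sum_p\Tr(X_px)X_p .
\]

\begin{proposition}\label{pr:fixed}
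Let $\cS=\bC1\oplus\bC V$ be an operator system and let $\alpha$ be the coaction of either $\Qut(\cS\le M_n)$ or $\Qut(\cG)$. Then the unital algebra $F:=\{x\in M_n:\alpha(x)=x\otimes1\}$ contains $D_V$ and $E_V$.
\end{proposition}

\begin{proof}
Choose $(Y_a)$ so that it extends a basis of $\cS$, and write $\alpha(Y_a)=\sum_bY_b\otimes u_{ba}$. Applying $\Tr\otimes\id$ to $\alpha(Y_aY_c)=\alpha(Y_a)\alpha(Y_c)$ shows that $u^tu=1$. Being the matrix of a coaction, $u$ has the inverse $(\kappa(u_{ab}))_{a,b}$, where $\kappa$ is the antipode. Hence
\[
\kappa(u_{ab})=u_{ba}\qquad\text{and}\qquad uu^t=1 .
\]

We first note that one of $P_V$, $\Phi_V$ is equivariant. For $\Qut(\cG)$ it is $\Phi_V=(A-\id)/n$. For $\Qut(\cS\le M_n)$, we have $u_{ba}=0$ whenever $Y_a\in\cS$ and $Y_b\notin\cS$, and applying $\kappa$ gives $u_{ab}=0$ as well. So $u$ is block diagonal, and the orthogonal projection $P_V+\tau(\cdot)1$ onto $\cS$ is equivariant. Since $\tau(\cdot)1$ is equivariant, so is $P_V$.

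Now let $T$ be any equivariant map and $x\in F$. Then $Tx\in F$. Also $\widehat Tx\in F$, because $uu^t=1$ gives
\[
\alpha(\widehat Tx)=\sum_{b,c}T(Y_b)\,x\,Y_c\otimes\sum_au_{ba}u_{ca}=\widehat Tx\otimes1 .
\]
By \eqref{eq:swap}, in either case $F$ is stable under both $\Phi_V$ and $P_V$. It thus contains $D_V=\Phi_V1$ and $E_V=P_VD_V$.
\end{proof}

\section{Generic generation of the matrix algebra}\label{se:generic}

Call a subspace $V\le\fh$ \emph{good} if $D_V$ and $E_V$ generate $M_n$ as a unital algebra. Write $V^\perp$ for the orthogonal complement of $V$ in $\fh$.

\begin{lemma}\label{le:open}
The good subspaces form a Zariski-open subset of $\bG(d,\fh)$. Moreover, $V$ is good if and only if $V^\perp$ is.
\end{lemma}

\begin{proof}
The entries of $D_V=\widehat{P_V}1$ and $E_V=P_VD_V$ are polynomials in those of $P_V$. Goodness means that some $n^2$ words in $D_V$ and $E_V$ are linearly independent. This is the non-vanishing of at least one of a family of determinants, so it is an open condition.

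Orthonormal bases of $V$ and $V^\perp$, together with $n^{-1/2}1$, form an orthonormal basis of $M_n$. Using \eqref{eq:trace} with $x=1$, and then $P_{V^\perp}=\id-P_V-\tau(\cdot)1$, we get
\[
D_{V^\perp}=\left(n-\tfrac1n\right)1-D_V,\qquad
E_{V^\perp}=-P_{V^\perp}D_V=E_V-D_V+\tau(D_V)1 .
\]
The two pairs therefore generate the same unital algebra.
\end{proof}

It remains to produce good subspaces. Let $\fa\le\fh$ be the space of purely imaginary Hermitian matrices, that is, $i$ times the real antisymmetric ones. It has dimension $\binom n2$ and is orthogonal to every real symmetric matrix.

\begin{lemma}\label{le:avoid}
Let $n\ge3$ and $0<m<\binom n2$. Given non-scalar real symmetric matrices $T_1,\dots,T_r\in M_n$ and real numbers $c_1,\dots,c_r$, there is an $m$-dimensional subspace $W\le\fa$ with
\[
\Tr(T_sD_W)\ne c_s\qquad\text{for all }s .
\]
\end{lemma}

\begin{proof}
Fix $T=T_s$, with orthonormal eigenvectors $f_1,\dots,f_n\in\bR^n$ and eigenvalues $\lambda_1,\dots,\lambda_n$. The matrices
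\[
Z_{jl}:=\tfrac{i}{\sqrt2}\left(f_jf_l^t-f_lf_j^t\right),\qquad j<l,
\]
form an orthonormal basis of $\fa$, and
\[
Z_{jl}^2=\tfrac12\left(f_jf_j^t+f_lf_l^t\right),\qquad
\Tr(TZ_{jl}^2)=\tfrac12(\lambda_j+\lambda_l).
\]
Taking for $W$ the span of $m$ of the $Z_{jl}$, we see that $\Tr(TD_W)$ can be the sum of any $m$ of these $\binom n2$ numbers. The numbers are not all equal: $\lambda_j\ne\lambda_l$ for some $j,l$, and then $\lambda_j+\lambda_q\ne\lambda_l+\lambda_q$ for a third index $q$. Since $0<m<\binom n2$, the $m$ smallest and the $m$ largest have different sums.

So none of the functions $W\mapsto\Tr(T_sD_W)-c_s$ vanishes identically on $\bG(m,\fa)$. They are real-analytic functions on a connected manifold, so their product does not vanish identically either.
\end{proof}

\begin{proposition}\label{pr:examples}
Let $n\ge3$, $1\le k\le n-1$ and $1\le m\le\binom n2-1$. Then $\fh$ has a good subspace of dimension $k+m$.
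\end{proposition}

\begin{proof}
Let $K\le\fh$ be a $k$-dimensional space of diagonal matrices containing a matrix $H$ with distinct diagonal entries. Consider $V=K\oplus W$, where $W\le\fa$ has dimension $m$. The sum is orthogonal, so
\[
D_V=D_K+D_W .
\]
Here $D_K$ is real diagonal, and $D_W$ is real symmetric because it is a sum of squares of purely imaginary Hermitian matrices. Thus $D_V$ is orthogonal to $W$, and
\[
E_V=P_KD_V
\]
is diagonal. For $j\ne l$ put $T_{jl}:=P_K(e_{jj}-e_{ll})\in K$. Then
\begin{align*}
2(D_V)_{jl}&=\Tr\bigl((e_{jl}+e_{lj})D_W\bigr),\\
(E_V)_{jj}-(E_V)_{ll}&=\Tr(T_{jl}D_W)+\Tr(T_{jl}D_K).
\end{align*}
The real symmetric matrices $e_{jl}+e_{lj}$ and $T_{jl}$ are traceless and non-zero, the latter because $\Tr(HT_{jl})=H_{jj}-H_{ll}\ne0$. Hence they are non-scalar. By Lemma~\ref{le:avoid} we can choose $W$ so that both right-hand sides are non-zero for all $j\ne l$.

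For this $W$, the diagonal matrix $E_V$ has distinct diagonal entries, so every $e_{jj}$ is a polynomial in $E_V$. The algebra generated by $D_V$ and $E_V$ then also contains $e_{jj}D_Ve_{ll}=(D_V)_{jl}\,e_{jl}$, a non-zero multiple of $e_{jl}$, for all $j\ne l$. It is therefore $M_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:generate}]
By Lemma~\ref{le:open} it suffices to find one good subspace of dimension $d$, and we may replace $d$ by $n^2-1-d$. So assume $2\le d\le(n^2-1)/2$. The sums $k+m$ in Proposition~\ref{pr:examples} run over all integers from $2$ to
\[
(n-1)+\binom n2-1=\frac{n^2-1}2+\frac{n-3}2\ \ge\ \frac{n^2-1}2 ,
\]
so $d$ is among them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Theorem~\ref{th:generate} a generic $V$ is good. For good $V$, Proposition~\ref{pr:fixed} gives $\alpha(x)=x\otimes1$ for every $x\in M_n$ and for both quantum groups. The coefficients of $\alpha$ generate $\cO$, so $\cO=\bC$.
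\end{proof}

We close with an illustration, in the case that takes the most work in \cite{CSW}, and a comment on the range of $d$.

\begin{example}
Let $(n,d)=(3,4)$ and
\[
\cS=\left\{x\in M_3\ :\ x_{jl}=-x_{lj}\text{ for }j\ne l,\quad x_{23}+2x_{31}+3x_{12}=0\right\}.
\]
Here $K$ consists of all traceless real diagonal matrices, and $W$ is a plane in $\fa$. With $v=(1,2,3)^t$ one finds
\[
D_V=\tfrac76\,1+\tfrac1{28}\,vv^t,\qquad
E_V=\tfrac1{28}\diag(1,4,9)-\tfrac16\,1 .
\]
These generate $M_3$, so both quantum automorphism groups of $\cS$ are trivial.
\end{example}

\begin{remark}
As observed in \cite{CW}, the range of $d$ cannot be enlarged. If $d\le1$ or $d\ge n^2-2$, then one of $V$, $V^\perp$ lies in a line $\bR X$ with $0\ne X\in\fh$. Conjugation by $e^{itX}$, $t\in\bR$, then gives a non-trivial group of classical symmetries.
\end{remark}

\end{document}
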